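\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\AG}{\mathbb{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\SO}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}

\title{Growth of symmetric operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

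\begin{document}

\begin{abstract}
We prove that, over any field, the Gelfand-Kirillov dimensions of finitely
generated locally finite symmetric operads form the set
$\{0,1,2\}\cup[3,\infty]$. The gap between $2$ and $3$ is new, and it completes
the answer to a question of Qi, Xu, Zhang and Zhao. All three gaps are obtained
with optimal constants. We also determine, up to equivalence, all polynomially
bounded growth functions of such operads, and realize each of them with one
binary generator.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $\FF$ is a field of arbitrary characteristic. Unless we say
otherwise, an operad is a symmetric operad $\PP$ over $\FF$ which is
\emph{locally finite}, meaning that $\dim\PP(n)<\infty$ for all $n$. Its
\emph{growth function} and its \emph{Gelfand-Kirillov dimension}
\cite{KP15,BYZ20} are
\[
\gamma_\PP(n):=\sum_{i=0}^n\dim\PP(i),\qquad
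\GK(\PP):=\limsup_{n\to\infty}\,\log_n\gamma_\PP(n).
\]

By Bergman's gap theorem \cite[Theorem 2.5]{KL00}, the GK-dimension of an
associative algebra never lies in $(1,2)$. Qi, Xu, Zhang and Zhao \cite{QXZZ}
extended this to finitely generated nonsymmetric operads, and showed that the
possible values for those are $\{0,1\}\cup[2,\infty]$. For finitely generated
symmetric operads they excluded $(0,1)$ and realized every value in
$\{0,1,2\}\cup[3,\infty]$. They asked whether any value in $(1,2)\cup(2,3)$
occurs \cite[Theorem 0.7 and Question 0.8]{QXZZ}. Recently Li, Qi, Xu, Zhang,
Zhang and Zhao \cite[Theorem 0.1]{LQXZZZ} excluded $(1,2)$. We exclude the
remaining interval $(2,3)$, and so determine the whole range.

\begin{theorem}\label{thm:range}
No finitely generated operad has GK-dimension in $(2,3)$. More precisely, the
following are equivalent for $r\in[0,\infty]$.
\begin{enumerate}
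\item[(1)] $r$ is the GK-dimension of a finitely generated operad.
\item[(2)] $r$ is the GK-dimension of an operad generated by one binary
operation.
\item[(3)] $r\in\{0,1,2\}\cup[3,\infty]$.
\end{enumerate}
\end{theorem}

The gaps come from the following quantitative statement, which is our main
result. Its proof does not use the gap theorems of \cite{QXZZ,LQXZZZ}. Constants
implied by $O(\cdot)$ may depend on $\PP$.

\begin{theorem}\label{thm:gap}
Let $k\geq1$, let $\PP$ be an operad generated by operations of arity at most
$k+1$, and let $d\in\{1,2,3\}$. Then either $\dim\PP(n)=O(n^{d-2})$, or
\begin{equation}\label{E:gap}\tag{E0.2.1}
\gamma_\PP(n)\geq\frac{n^d}{d!\,k^d}-O(n^{d-1}).
\end{equation}
The constant $1/(d!\,k^d)$ is optimal for all such $d$ and $k$.
\end{theorem}

In particular, if $\liminf_n\gamma_\PP(n)/n^3=0$, then $\dim\PP(n)=O(n)$.
Thus growth such as $n^2\log n$ or $n^3/\log n$ is also impossible.

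Within polynomial growth there are no further restrictions. For nondecreasing
functions $f,g:\{1,2,\dots\}\to[1,\infty)$, write $f\preceq g$ if there is an
integer $C\geq 1$ with $f(n)\leq Cg(Cn)$ for all $n$. Write $f\sim g$ if
$f\preceq g\preceq f$.

\begin{theorem}\label{thm:types}
Let $f$ be nondecreasing and bounded above by a polynomial. There is a finitely
generated operad $\PP$ with $\gamma_\PP\sim f$ if and only if
\[
f\sim1,\qquad f\sim n,\qquad f\sim n^2,\qquad\text{or}\qquad n^3\preceq f.
\]
In each case $\PP$ can be chosen to be generated by one binary operation.
\end{theorem}

The corresponding problem for associative algebras was solved, without the
polynomial bound, by Bell and Zelmanov \cite{BZ21}.

The gap problem has also been studied in the theory of polynomial identities.
The codimensions $c_n(\mathcal V)$ of a variety $\mathcal V$ of nonassociative
algebras are the dimensions of the components of an operad with one binary
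generator. In characteristic zero, Mishchenko and Valenti ruled out codimension
growth $n^\alpha$ with $1<\alpha<2$ for commutative varieties \cite{MV10} and for
varieties satisfying $x(yz)=0$ \cite{MV19}. No identity and no assumption on the
field is needed.

\begin{corollary}\label{cor:var}
If $\PP$ is generated by binary operations, then either $\dim\PP(n)=O(n)$ or
$\dim\PP(n)\geq n^2/2-O(n)$. In particular, this alternative holds for the
codimensions of every variety of nonassociative algebras.
\end{corollary}

Here is the idea of the proof of Theorem \ref{thm:gap}. A small
$\SG_n$-module is annihilated by $(1-\sigma)(1-\tau)$ whenever $\sigma$ and
$\tau$ are disjoint $3$-cycles. We show that once this identity holds in $k$
consecutive large arities, it holds in all larger ones. After applying
$1-\sigma$ to a tree monomial, one can then rearrange the tree into a path, a
bounded subtree on top of the path, and further vertices whose positions do not
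matter. Bergman's lemma on words controls the path, and the further vertices are
counted like commutative monomials. The passage from a block of arities to all
large arities has a precedent in \cite[Section 2]{LQXZZZ}, where it is made for
the stronger property that the alternating group acts trivially.

Section \ref{sec:pre} fixes notation and collects combinatorial lemmas. Section
\ref{sec:thin} studies the identity above. Theorem \ref{thm:gap} and Corollary
\ref{cor:var} are proved in Section \ref{sec:gap}, and Theorems \ref{thm:range}
and \ref{thm:types} in Section \ref{sec:single}. In Section \ref{sec:one} we
remove the hypothesis $\operatorname{char}\FF\neq2$ from a theorem of
\cite{LQXZZZ}.

\section{Preliminaries}\label{sec:pre}

Let $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. We write $\Alt(I)$ for the
alternating group of a finite set $I$, and $\AG_n=\Alt([n])$. Recall that a set
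of $3$-cycles generates $\Alt(I)$ if their supports form a connected hypergraph
covering $I$.

\subsection{Operads and trees}

We refer to \cite[Chapter 5]{LV12} for operads. The inputs of an operation may
be labelled by any finite set, and permutations act on the left by relabelling.
We write $f\circ_i g$ for the substitution of $g$ into the input of $f$
labelled $i$.

\begin{lemma}\label{lem:red}
Suppose $\PP$ is generated in arities at most $k+1$. Then its suboperad
$(0,\FF\id,\PP(2),\PP(3),\dots)$ is generated by $\PP(2),\dots,\PP(k+1)$.
\end{lemma}

\begin{proof}
Represent a composite of generators of arity at least $2$ by a tree. Absorb each
maximal subtree without inputs into its parent. Then absorb each unary vertex
into a neighbour. Neither step creates a vertex of arity greater than $k+1$.
\end{proof}

Passing to this suboperad changes $\gamma_\PP$ by a constant. So, until the end
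of Section \ref{sec:gap}, we assume that $\PP$ is generated by a nonempty finite
set $\XX$ such that
\[
1\leq\deg x:=\Ar(x)-1\leq k\qquad\text{for all }x\in\XX .
\]

A \emph{tree} means a tree monomial in $\XX$, that is, a planar rooted tree
whose internal vertices are decorated by elements of $\XX$ of the matching arity.
The root is at the bottom, and \emph{vertex} always means internal vertex. A
vertex \emph{carries} the leaves that are its children. It is a \emph{top
vertex} if all its children are leaves. The \emph{arity} of a tree is its number
of leaves. A \emph{labelled tree} is a tree whose leaves have distinct labels.
We identify it with its value in $\PP$, so $\PP(n)$ is spanned by the trees
labelled by $[n]$.

A \emph{move} detaches a top vertex, leaving a leaf in its place, and grafts it
at another leaf. Moves are realized by $3$-cycles as follows. Write a labelled
tree as $T=T'\circ_* c$, where $c$ is a top vertex and $*$ is an auxiliary
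label. Let $z,z'$ be two other labels of $T'$, and let $\rho$ be the cycle
$z\mapsto *\mapsto z'\mapsto z$. Then $\widetilde T:=(\rho T')\circ_* c$ is a
labelling of the tree obtained by moving $c$ to the leaf $z$. Apart from the
labels carried by $c$, only $z$ and $z'$ change position, and
\begin{equation}\label{E:move}\tag{E1.1.1}
T-\widetilde T=\bigl((1-\rho)T'\bigr)\circ_* c .
\end{equation}

Some leaves of a tree may be declared \emph{marked}; the others are \emph{free}.
For $r=(r_x)\in\NN^\XX$, an \emph{$r$-extension} of a tree $C$ is obtained by
successively grafting new vertices at free leaves, $r_x$ of them decorated by
$x$. All new leaves are free. Put $\deg r=\sum_x r_x\deg x$, and let $e_x$ be
the unit vectors of $\NN^\XX$.

\begin{lemma}\label{lem:hanoi}
If $C$ has at least three free leaves, then any two $r$-extensions of $C$ are
connected by a sequence of moves of new vertices to free leaves.
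\end{lemma}

\begin{proof}
We use induction on $\sum r_x$, the case $r=0$ being trivial. Suppose that the
second extension has a vertex decorated by $x$ grafted directly at the free leaf
$\ell$ of $C$. In the first extension, move the vertices lying over $\ell$, one
at a time, to positions over another free leaf of $C$. Choose a new vertex $v$
decorated by $x$. It lies over a free leaf $\ell'\neq\ell$ of $C$. Move all
vertices strictly above $v$ to positions over a third free leaf of $C$, and then
move $v$ to $\ell$. Both trees are now $(r-e_x)$-extensions of $C\circ_\ell x$,
which again has at least three free leaves.
\end{proof}

\subsection{Words and commutative monomials}

The next lemma is due to Bergman, see \cite[Lemma 2.4]{KL00} and its proof. We
include a short argument for the form that we need. Subwords are always
consecutive.

\begin{lemma}\label{lem:berg}
Let $L$ be a set of words in a finite alphabet, closed under taking subwords.
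Either $L$ has at least $m+1$ words of length $m$ for every $m\geq1$, or $L$ is
contained in a finite union of sets $\{pv^iq:i\in\NN\}$, where $p,v,q$ are words
and $v$ is nonempty.
\end{lemma}

\begin{proof}
Suppose $L$ has at most $m$ words of length $m$, and let $u\in L$ have length
$h\geq 2m$. For $0\leq j\leq m$ and $1\leq t\leq h-m+1$, let $s_j(t)$ be the
subword of $u$ of length $j$ starting at position $t$. Let $c_j$ be the number
of values of $s_j$. Since $1=c_0\leq\dots\leq c_m\leq m$, we have $c_j=c_{j+1}$
for some $j<m$. Then $s_j(t)$ determines $s_{j+1}(t)$, and hence $s_{j+1}(t)$
determines $s_{j+1}(t+1)$. So, after at most $m$ terms, the sequence $s_{j+1}$
is periodic with period at most $m$. Reading first letters gives $u=pv^iq$ with
$|p|\leq m$, $1\leq|v|\leq m$ and $|q|\leq2m$. Only finitely many words have
length less than $2m$.
\end{proof}

A subset $E\subseteq\NN^m$ is a \emph{down-set} if $e\in E$ and $e'\leq e$
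(coordinatewise) imply $e'\in E$. Its \emph{rank} is the largest size of a set
$S\subseteq[m]$ such that $E$ contains every vector supported on $S$. The empty
down-set has rank $0$.

\begin{lemma}\label{lem:down}
Give the coordinates of $\NN^m$ positive integer degrees. A down-set $E$ of rank
$\delta$ has $O(n^{\delta-1})$ elements of degree $n$.
\end{lemma}

\begin{proof}
By Dickson's lemma, $\NN^m\setminus E$ has finitely many minimal elements. Let
$M$ exceed all their coordinates. If $e\in E$ and $S=\{i:e_i\geq M\}$, then $E$
contains every vector supported on $S$. Hence at most $\delta$ coordinates of
$e$ are $\geq M$, and the estimate follows.
\end{proof}

\section{Thin modules}\label{sec:thin}

\begin{definition}
An $\FF\SG_n$-module $V$ is \emph{thin} if $(1-\sigma)(1-\tau)V=0$ for all
$3$-cycles $\sigma,\tau$ with disjoint supports.
\end{definition}

In a thin module, $(1-\sigma)V$ is fixed pointwise by
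$\Alt([n]\setminus\supp\sigma)$. Applying this observation to each factor in
turn gives
\begin{equation}\label{E:thin}\tag{E2.1.1}
(1-\rho)(1-\rho')V=0\quad
\text{for all $\rho,\rho'\in\AG_n$ with disjoint supports.}
\end{equation}
The permutation module $\FF^n$ is thin. So are its subquotients and their twists
by the sign.

We use the following theorem of James \cite[Theorem 7]{Jam83}; see also
\cite{Ras77} for characteristic zero. \emph{For $n$ sufficiently large, a simple
$\FF\SG_n$-module of dimension less than $n(n-5)/2$ is, up to a twist by the
sign, either the trivial module or the nontrivial composition factor of $\FF^n$.}
The latter has dimension $n-1$ or $n-2$.

\begin{lemma}\label{lem:james}
Let $n$ be sufficiently large and let $V$ be a finite dimensional
$\FF\SG_n$-module.
\begin{enumerate}
\item[(1)] If $\AG_n$ acts nontrivially on $V$, then $\dim V\geq n-2$.
\item[(2)] If $V$ is not thin, then $\dim V\geq n(n-5)/2$.
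\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq[n]$ with $|S|\geq5$, the group $\Alt(S)$ is perfect. Hence the
augmentation ideal $\mathfrak a_S$ of $\FF\Alt(S)$ satisfies
$\mathfrak a_S^2=\mathfrak a_S$.

(1) If $\dim V<n-2$, then $\mathfrak a_{[n]}$ kills every composition factor of
$V$. Being idempotent, it kills $V$.

(2) Suppose $\dim V<n(n-5)/2$, so that all composition factors of $V$ are thin.
Enlarge the supports of two disjoint $3$-cycles $\sigma,\tau$ to disjoint
$5$-element sets $S,S'$. Then $\mathfrak a_S\mathfrak a_{S'}$ is idempotent and
kills every composition factor by \eqref{E:thin}. So it kills $V$, and it
contains $(1-\sigma)(1-\tau)$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $n\geq8$, let $V$ be a finite dimensional thin $\FF\SG_n$-module, and let
$\sigma$ be a $3$-cycle. Then $\dim V\geq\frac{n-3}{2}\dim(1-\sigma)V$.
\end{lemma}

\begin{proof}
We may take $\sigma=(1\,2\,3)$.

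\textbf{Claim}: If $w=(1-\sigma)v$ is fixed by $\Alt([n]\setminus\{1\})$, then
$w=0$.

Put $w_i=\pi w$, where $\pi\in\AG_n$ is any element with $\pi(1)=i$. Since
$(1+\sigma+\sigma^2)w=0$ and $\AG_n$ is $3$-transitive, $w_a+w_b+w_c=0$ for all
distinct $a,b,c$. Thus all $w_i$ are equal, $w$ is fixed by $\AG_n$, and $3w=0$.
It remains to treat characteristic $3$.

The average over the Klein four-group in $\Alt([4])$ commutes with $\sigma$ and
fixes $w$. Applying it to $v$, we may assume that $(1\,4)(2\,3)v=v$. If
$t=(2\,3)(a\,b)$ with $a,b>3$, then
\[
(1-\sigma)tv=t(1-\sigma^{-1})v=-t\sigma^{-1}w=-w.
\]
Take $\rho=(1\,4)(5\,6)$ and $\rho'=(2\,3)(7\,8)$. Then
$\rho v=(2\,3)(5\,6)v$ and $\rho\rho'v=(5\,6)(7\,8)v$. By \eqref{E:thin},
\[
0=(1-\sigma)(1-\rho-\rho'+\rho\rho')v=4w,
\]
which proves the claim.

Now let $\sigma_j=(2j-1,\,2j,\,2j+1)$ for $1\leq j\leq(n-2)/2$. A vector in
$(1-\sigma_j)V\cap\sum_{i<j}(1-\sigma_i)V$ is fixed by
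$\Alt([n]\setminus\supp\sigma_j)$ and by $\Alt(\{2j,\dots,n\})$. These groups
generate $\Alt([n]\setminus\{2j-1\})$, so the vector is zero by the claim.
Therefore the sum of the spaces $(1-\sigma_j)V$ is direct. There are at least
$(n-3)/2$ of them, each of dimension $\dim(1-\sigma)V$.
\end{proof}

A bound on $\gamma_\PP$ gives thinness of $\PP(n)$ directly only for most $n$.
The next proposition rules out a sparse set of exceptions.

\begin{proposition}\label{pro:prop}
Let $n\geq19(k+1)+8$. If $\PP(n-k),\dots,\PP(n-1)$ are thin, then so is
$\PP(n)$.
\end{proposition}

\begin{proof}
Let $T$ be a tree labelled by $[n]$. We must show that
\begin{equation}\label{E:goal}\tag{E2.4.1}
(1-\sigma)(1-\tau)T=0
\end{equation}
for all disjoint $3$-cycles $\sigma,\tau$. Given such a pair, mark the six leaves
in their supports. Call a top vertex \emph{clean} if it carries no marked leaf.
We use two observations.
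\begin{enumerate}[(i)]
\item If $T$ has a clean top vertex $c$, then \eqref{E:goal} holds. Indeed,
$T=T'\circ_*c$, and $T'$ lies in a thin component of $\PP$.
\item Suppose that the leaves of a top vertex $c$ avoid the support of one of
$\sigma,\tau$. Then $c$ can be moved to any unmarked leaf that it does not carry
without changing the left side of \eqref{E:goal}. This follows from
\eqref{E:move} with $z,z'$ unmarked, because $1-\sigma$ or $1-\tau$ kills
$(1-\rho)T'$.
\end{enumerate}

By (i) we may assume that $T$ has at most six top vertices. Call a vertex
\emph{high} if at most two vertices lie strictly above it. A high vertex is a top
vertex, or the parent or grandparent of one, so there are at most $18$ of them.
Let $Z$ be the set of leaves carried neither by a high vertex nor by the bottom
vertex. Then $|Z|\geq8$.

Call a $3$-cycle \emph{special} if it moves at least two elements of $Z$. For
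every $3$-element set $S$, the special cycles avoiding $S$ generate
$\Alt([n]\setminus S)$. So if \eqref{E:goal} holds whenever both cycles are
special, it holds whenever $\sigma$ is special, and then it holds in general.
We may therefore assume that there are $a\in\supp\sigma$ and $b\in\supp\tau$
such that the other four marked leaves lie in $Z$. We may also assume that no
top vertex is clean. Then every top vertex carries $a$ or $b$.

\emph{Case 1: $a$ and $b$ are carried by the same vertex.} Then $T$ has only one
top vertex, so its vertices form a path. The bottom vertex carries no marked
leaf. Removing it leaves a tree that contains all six marked leaves and lies in a
thin component. Hence \eqref{E:goal} holds.

\emph{Case 2: $a$ and $b$ are carried by different vertices.} Choose two
unmarked leaves $z_1,z_2\in Z$, regarded as positions in $T$. Let $c_1$ be a top
vertex. It carries exactly one marked leaf, say $a$, so by (ii) we may move it to
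$z_1$. Let $c_2$ be a top vertex of the tree obtained from $T$ by deleting $c_1$.
It is high in $T$, so it carries no leaf of $Z$, and it is a top vertex after the
move. If it is clean, we are done by (i). Otherwise its only marked leaf is $b$,
and by (ii) we may move it to $z_2$. Let $c_3$ be a top vertex of the tree
obtained from $T$ by deleting $c_1$ and $c_2$. It is again high in $T$, and it
carries neither $a$ nor $b$. So it is a clean top vertex after the two moves, and
(i) applies.
\end{proof}

\section{Gap theorem for symmetric operads}\label{sec:gap}

To prove Theorem \ref{thm:gap} and Corollary \ref{cor:var} together, we say that
$\PP$ is \emph{large} if $\gamma_\PP(n)\geq n^3/(6k^3)-O(n^2)$ and, when $k=1$,
also $\dim\PP(n)\geq n^2/2-O(n)$.

\begin{lemma}\label{lem:event}
Either $\PP$ is large, or $\PP(n)$ is thin for all $n\gg0$.
\end{lemma}

\begin{proof}
Suppose that infinitely many $\PP(n)$ are not thin. By Proposition
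\ref{pro:prop}, any $k$ consecutive sufficiently large integers include such an
$n$. For it, $\dim\PP(n)\geq n(n-5)/2$ by Lemma \ref{lem:james}(2). Summing gives
$\gamma_\PP(n)\geq n^3/(6k)-O(n^2)$, and $\PP$ is large.
\end{proof}

In the next two subsections we assume the second alternative. We fix
$n_1\geq16k+1$ such that $\PP(n)$ is thin for all $n\geq n_1-k$, and put
\[
\sigma=(1\,2\,3),\qquad W(n)=(1-\sigma)\PP(n),\qquad \omega(n)=\dim W(n).
\]

\subsection{The image of $1-\sigma$}

A \emph{marked tree} is a tree with exactly three marked leaves, labelled
$1,2,3$. For a marked tree $T$ of arity $n\geq n_1$, let $[T]\subseteq W(n)$ be
the span of the elements $(1-\sigma)\widehat T$, where $\widehat T$ runs over all
labellings of the free leaves by $4,\dots,n$. These subspaces span $W(n)$ and
have the following properties.
\begin{enumerate}
\item[(P1)] $[T]$ is stable under permutations of $\{4,\dots,n\}$, and any one
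element $(1-\sigma)\widehat T$ generates it under these permutations.
\item[(P2)] $\dim[T]\leq2$.
\item[(P3)] $[T]$ does not change when a top vertex carrying no marked leaf is
moved to a free leaf.
\end{enumerate}
Here (P1) is clear, and (P2) holds because $\Alt(\{4,\dots,n\})$ fixes $W(n)$
pointwise. Property (P3) follows from \eqref{E:move} with $z,z'$ free, since
$(1-\sigma)(1-\rho)T'=0$.

The \emph{hull} of a marked tree is the set of vertices on the paths joining
its marked leaves. It consists of a central vertex and three possibly empty
\emph{legs}, one leading to each marked leaf.

\begin{lemma}\label{lem:hull}
For $n\geq n_1$, the space $W(n)$ is spanned by those $[T]$ for which the hull of
$T$ has at most $16$ vertices.
\end{lemma}

\begin{proof}
Suppose that the hull of $T$ has at least $17$ vertices. It suffices to show that
$[T]$ lies in a sum of spaces $[T']$ with smaller hulls.

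Some leg has at least six vertices. By symmetry, suppose it leads to the leaf
$1$, and call its vertices $v_1,v_2,\dots$, starting from that leaf. Unless
$v_i$ is the lowest vertex of the hull, the leg passes through $v_i$ by its
output and one input. In that case $v_i$ has a spare input, over which there is
no marked leaf. Choose spare inputs at four of $v_2,\dots,v_6$. By (P3) we may
move all vertices lying over three of them to positions over the fourth. This
changes neither $[T]$ nor the hull, and the three inputs become free leaves.

Choose a labelling $\widehat T$ in which these three leaves are $4,5,6$. Put
$\rho=(1\,4)(7\,8)$ and $\rho'=(2\,5)(3\,6)$. By \eqref{E:thin},
\[
\widehat T=\rho\widehat T+\rho'\widehat T-\rho\rho'\widehat T.
\]
Regard the trees on the right as marked at their leaves $1,2,3$. The hull of the
first is contained in the hull of $T$ and omits $v_1$. The hulls of the other two
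are contained in $\{v_1,\dots,v_6\}$. Now apply $1-\sigma$ and use (P1).
\end{proof}

A \emph{letter} is a pair $(x,i)$ with $x\in\XX$ and $1\leq i\leq\Ar(x)$. Its
degree is $\deg x$, and the degree of a word is the sum of the degrees of its
letters. For a word $u=(x_1,i_1)\cdots(x_m,i_m)$ and a tree $B$, put
\[
uB:=x_1\circ_{i_1}(x_2\circ_{i_2}(\cdots(x_m\circ_{i_m}B)\cdots)).
\]

A \emph{monomial} is a triple $\mu=(u,B,r)$, where $u$ is a possibly empty word,
$B$ is a marked tree with exactly $16$ vertices, and $r\in\NN^\XX$. There are
finitely many such $B$, and each has at least $14$ free leaves. The \emph{arity}
of $\mu$ is $\deg u+\Ar(B)+\deg r$. If it is at least $n_1$, put $[\mu]=[T]$,
where $T$ is any $r$-extension of $uB$. This is independent of $T$ by (P3) and
Lemma \ref{lem:hanoi}.

For $n\geq n_1$, the spaces $[\mu]$ of arity $n$ span $W(n)$. Indeed, a tree $T$
as in Lemma \ref{lem:hull} has at least $16$ vertices. Enlarge its hull to a
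subtree $B$ with $16$ vertices, first by adding vertices along the path to the
root and, if the bottom vertex is reached, by adding any adjacent vertices. Then
$T$ is an extension of $uB$, where $u$ records the path below $B$.

Fix total orders on the letters, on the trees $B$, and on $\XX$. Order the words
of a given degree lexicographically, and likewise $\NN^\XX$. Order the monomials
of a given arity by comparing first $\deg u$, then $u$, then $B$, and then $r$.
A monomial $\mu$ is \emph{reducible} if its arity is at least $n_1$ and
$[\mu]\subseteq\sum_{\nu<\mu}[\nu]$. Otherwise it is \emph{normal}. Let
$\beta(n)$ be the number of normal monomials of arity $n$.

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item[(1)] $\beta(n)\leq\omega(n)\leq2\beta(n)$ for $n\geq n_1$.
\item[(2)] If $(u,B,r)$ is normal, $u'$ is a suffix of $u$, and $r'\leq r$
coordinatewise, then $(u',B,r')$ is normal.
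\end{enumerate}
\end{lemma}

\begin{proof}
(1) Add up the spaces $[\mu]$ in increasing order. The dimension increases
exactly at the normal monomials, and by at most $2$ each time by (P2).

(2) It suffices to show that reducibility is preserved by the operations
$(u,B,r)\mapsto(u,B,r+e_x)$ and $(u,B,r)\mapsto((x,i)u,B,r)$. Denote either of
them by $\nu\mapsto\nu^+$; it preserves the order. Let $\mu$ be reducible of
arity $n$. Define a linear map $\phi$ on $\PP(n)$ by $\phi(g)=g\circ_nx$ in the
first case. In the second case let $\phi(g)=x\circ_ig$, where $g$ keeps its labels
and the other inputs of $x$ are labelled $n+1,\dots,n+\deg x$. Then $\phi$
commutes with $\sigma$ and $\phi([\nu])\subseteq[\nu^+]$. Hence
$\phi([\mu])\subseteq\sum_{\nu<\mu}[\nu^+]$. By (P1), this sum contains
$[\mu^+]$.
\end{proof}

To apply Bergman's lemma we must control all subwords of $u$, and not only its
suffixes. This is the purpose of the next lemma.

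\begin{lemma}\label{lem:lang}
There is a set $L$ of words, closed under taking subwords, such that
\begin{enumerate}
\item[(1)] for $n\geq n_1$, it has at most $\omega(n)$ words of degree $n-1$;
\item[(2)] $u\in L$ whenever $(u,B,r)$ is normal of arity at least $n_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonempty word $v$ of degree $m$ defines a tree of arity $m+1$ whose vertices
form a path, and the last letter of $v$ singles out one leaf. Let
$\langle v\rangle\subseteq\PP(m+1)$ be the span of all labellings of this tree in
which that leaf is labelled $m+1$. Let $D_m\subseteq\PP(m+1)$ be the span of
\begin{enumerate}[(a)]
\item the elements $(1-\pi)g$, where $\pi\in\AG_m$ and $g\in\PP(m+1)$, and
\item the labelled trees that have a vertex off the path from the root to the
leaf $m+1$.
\end{enumerate}
Call $v$ \emph{reducible} if
\begin{equation}\label{E:word}\tag{E3.4.1}
\langle v\rangle\subseteq D_m+\sum_{\deg v'=m,\ v'<v}\langle v'\rangle .
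\end{equation}
Let $L$ be the set of words with no reducible subword.

(1) Put $m=n-1$. The number of words of degree $m$ in $L$ is at most
$\dim\PP(n)/D_m$. Let $T$ be a tree labelled by $[n]$ which is not of type (b).
Its vertices form a path, and its top vertex carries the leaf $n$. Since
$n>k+1$, its bottom vertex is a different vertex, and carries a leaf $i\neq n$.
Choose $j\neq i,n$ and put $\rho=(i\;n\;j)$. Then $\rho T$ is of type (b). Choose
$\pi\in\AG_m$ with $\pi(i)=1$ and $\pi(j)=2$. Modulo $D_m$,
\[
T\equiv(1-\rho)T\equiv\pi(1-\rho)T=\bigl(1-(1\;n\;2)\bigr)\pi T .
\]
So $\bigl(1-(1\;n\;2)\bigr)\PP(n)$, which has dimension $\omega(n)$, maps onto
$\PP(n)/D_m$.

(2) Let $\mu=(u,B,r)$ have arity $n\geq n_1$, and suppose that $u=u_1vu_2$ with
$v$ reducible of degree $m$. Choose an $r$-extension of $uB$ in which all new
vertices lie over $B$, and a labelling $\widehat T$ of it. Identify $[m]$ with
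the set of labels of the leaves carried by the segment $v$; this set avoids
$1,2,3$. For $g\in\PP(m+1)$, replace the segment $v$ in $\widehat T$ by $g$, with
the upper part of the tree inserted in the input $m+1$, and then apply
$1-\sigma$. This defines a linear map $\psi:\PP(m+1)\to W(n)$.

The map $\psi$ kills the elements of type (a), by \eqref{E:thin}. Consider a tree
of type (b), and let $v''$ record its path from the root to the leaf $m+1$. Then
$\deg v''<m$, and $\psi$ sends the tree into $[(u_1v''u_2,B,r')]$ for some $r'$.
Finally, $\psi(\langle v'\rangle)\subseteq[(u_1v'u_2,B,r)]$ for $v'<v$. All these
monomials are smaller than $\mu$. By \eqref{E:word}, $(1-\sigma)\widehat T$ lies
in $\sum_{\nu<\mu}[\nu]$. By (P1), $\mu$ is reducible.
\end{proof}

\begin{proposition}\label{pro:omega}
\begin{enumerate}
\item[(1)] Either $\omega(n)$ is bounded, or $\PP$ is large.
\item[(2)] Either $\omega(n)=0$ for $n\gg0$, or
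$\gamma_\PP(n)\geq n^2/(2k)-O(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We begin with a counting criterion. Suppose there are a constant $c$ and
pairwise disjoint sets $F_m$, for $m\gg0$, with $|F_m|\geq m$. Suppose each
element of $F_m$ is assigned an arity in $[m,km+c]$, and at most $\omega(n)$
elements in total have arity $n$. By Lemma \ref{lem:rank},
\[
\gamma_\PP(n)\geq\sum_{i=n_1}^n\frac{i-3}{2}\,\omega(i)
\geq\sum_{1\leq m\leq(n-c)/k}\frac{m(m-3)}2-O(1)=\frac{n^3}{6k^3}-O(n^2).
\]
When $k=1$, in each application below all elements of $F_m$ have arity exactly
$m+c$. Then $\omega(n)\geq n-c$ for $n\gg0$, and Lemma \ref{lem:rank} gives
$\dim\PP(n)\geq n^2/2-O(n)$. So each such application shows that $\PP$ is large.

Assume that $\PP$ is not large, and let $L$ be as in Lemma \ref{lem:lang}.
Suppose $L$ had at least $m+1$ words of each length $m$. Take these words as
$F_m$, and give a word $u$ the arity $\deg u+1$. By Lemma \ref{lem:lang}(1) the
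criterion applies, a contradiction. So by Lemma \ref{lem:berg}, $L$ is contained
in finitely many sets $\{pv^iq:i\in\NN\}$.

Fix one of the triples $(p,v,q)$ and one of the trees $B$. By Lemma
\ref{lem:normal}(2),
\[
E=\{(i,r)\in\NN\times\NN^\XX:(v^iq,B,r)\text{ is normal}\}
\]
is a down-set. Suppose its rank is at least $2$. There are two possibilities.
\begin{enumerate}[(i)]
\item There are $x\neq x'$ such that $\mu_{ij}:=(q,B,ie_x+je_{x'})$ is normal for
all $i,j\in\NN$.
\item There is $x$ such that $(v^iq,B,je_x)$ is normal for all $i,j\in\NN$. Let
$s_i$ be the suffix of length $i$ of $v^i$. Then $\mu_{ij}:=(s_iq,B,je_x)$ is
normal for all $i,j$, by Lemma \ref{lem:normal}(2).
\end{enumerate}
In both cases the $\mu_{ij}$ are distinct. By Lemma \ref{lem:normal}(1), the
criterion applies to $F_m=\{\mu_{ij}:i+j=m\}$ with $c=\deg q+\Ar(B)$, a
contradiction.

Thus $E$ has rank at most $1$. Give $(i,r)$ the degree $i\deg v+\deg r$. By Lemma
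\ref{lem:down}, $E$ has a bounded number of elements of each degree. If
$(pv^iq,B,r)$ is normal, then $(i,r)\in E$ by Lemma \ref{lem:normal}(2). By Lemma
\ref{lem:lang}(2), every normal monomial of arity at least $n_1$ has this form
for one of finitely many choices of $(p,v,q,B)$. Hence $\beta(n)$ is bounded, and
so is $\omega(n)$.

(2) Suppose $\omega(n)\neq0$ for infinitely many $n$. Then there are normal
monomials $(u,B,r)$ of arbitrarily large arity. Delete the letters of $u$ from
the left and decrease $r$ to $0$, one step at a time. Each step preserves
normality and lowers the arity by at most $k$, and the final arity is
$\Ar(B)\leq n_1$. So any $k$ consecutive integers $\geq n_1$ include an $n$ with
$\omega(n)\neq0$. For large such $n$, Lemma \ref{lem:james}(1) gives
$\dim\PP(n)\geq n-2$. Summing proves the assertion.
\end{proof}

\subsection{A quotient on which $\AG_n$ acts trivially}

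It remains to count the part of $\PP(n)$ that is not detected by $1-\sigma$. Let
$N(n)=\sum_{\pi\in\AG_n}(1-\pi)\PP(n)$, which is an $\SG_n$-submodule. The same
space is obtained by summing over any generating set of $\AG_n$. Using the
cycles $(1\,2\,i)$, we get $\dim N(n)\leq n\,\omega(n)$.

For $n\geq n_1$, let $J(n)$ be the $\SG_n$-submodule of $\PP(n)$ generated by
$N(n)$ and all the spaces $N(n-\deg x)\circ_ix$ with $x\in\XX$. By equivariance
it suffices to take $i=1$. Since $\AG_n$ acts trivially on $\PP(n)/N(n)$,
\begin{equation}\label{E:J}\tag{E3.5.1}
\dim J(n)\leq n\,\omega(n)+2n\sum_{x\in\XX}\omega(n-\deg x).
\end{equation}
Put $Q(n)=\PP(n)/J(n)$.

\begin{lemma}\label{lem:Q}
Let $d\in\{1,2,3\}$. Either $\dim Q(n)=O(n^{d-2})$, or \eqref{E:gap} holds and,
if $d=3$, the operad $\PP$ is large.
\end{lemma}

\begin{proof}
We first check that $g\circ_ix\in J(n+\deg x)$ for all $g\in J(n)$, $x\in\XX$ and
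$i\in[n]$. For $g\in N(n)$ this holds by definition. So we may assume that
$g=((1-\tau)f)\circ_*x'$, where $\tau$ is a $3$-cycle and $x'\in\XX$. Choose an
input $j\neq *$ of $f$ outside $\supp\tau$. Then
\[
g\circ_jx=\bigl((1-\tau)(f\circ_jx)\bigr)\circ_*x'\in J(n+\deg x).
\]
Choose $\pi\in\AG_n$ with $\pi(j)=i$. Then $(\pi g)\circ_ix$ is a relabelling of
$g\circ_jx$, and it differs from $g\circ_ix$ by an element of $N(n)\circ_ix$. This
completes the check.

For an unmarked tree $T$ of arity $n\geq n_1$, let $\{T\}\subseteq Q(n)$ be the
span of the images of all its labellings. It has dimension at most $2$, and by
\eqref{E:move} it is unchanged by moves. Every such $T$ is an $r$-extension of a
tree $C$ with two vertices, and $C$ has at least three leaves. By Lemma
\ref{lem:hanoi}, $\{T\}$ is determined by the pair $\mu=(C,r)$, and we denote it
by $\{\mu\}$.

Order the pairs of a given arity first by $C$, and then lexicographically by $r$.
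Call $\mu$ \emph{normal} if its arity is less than $n_1$ or if
$\{\mu\}\not\subseteq\sum_{\nu<\mu}\{\nu\}$. If $\beta'(n)$ is the number of
normal pairs of arity $n\geq n_1$, then
\[
\beta'(n)\leq\dim Q(n)\leq2\beta'(n).
\]
By the first paragraph, $g\mapsto g\circ_nx$ induces a map $Q(n)\to Q(n+\deg x)$.
It maps $\{(C,r)\}$ onto $\{(C,r+e_x)\}$, since each of these spaces is spanned by
any one labelling and its image under $(1\,2)$. Therefore, for each $C$, the set
$E_C=\{r:(C,r)\text{ is normal}\}$ is a down-set.

If every $E_C$ has rank less than $d$, then $\dim Q(n)=O(n^{d-2})$ by Lemma
\ref{lem:down}. Otherwise some $E_C$ contains all vectors $r$ supported on a
$d$-element subset of $\XX$. Those with $\sum r_x\leq(n-\Ar(C))/k$ give
$n^d/(d!\,k^d)-O(n^{d-1})$ normal pairs of arity at most $n$, so \eqref{E:gap}
holds. If $k=1$ and $d=3$, then $\binom{n-\Ar(C)+2}{2}$ of these pairs have arity
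exactly $n$, so $\dim\PP(n)\geq n^2/2-O(n)$.
\end{proof}

\subsection{Proof of the main result}

\begin{example}\label{ex:sharp}
Let $R=\FF[t_1,\dots,t_d]$ with $\deg t_i=k$. Put $\PP(n)=R_{n-1}$, with trivial
$\SG_n$-action and with $f\circ_ig=fg$. This operad is generated in arity $k+1$,
and
\[
\gamma_\PP(n)=\binom{\lfloor(n-1)/k\rfloor+d}{d}=\frac{n^d}{d!\,k^d}+O(n^{d-1}).
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:gap} and Corollary \ref{cor:var}]
Suppose that $\PP$ is not large. By Lemma \ref{lem:event}, $\PP(n)$ is thin for
$n\gg0$. By Proposition \ref{pro:omega}(1) and \eqref{E:J}, $\dim J(n)=O(n)$. By
Lemma \ref{lem:Q}, $\dim Q(n)=O(n)$. Hence $\dim\PP(n)=O(n)$. This proves the case
$d=3$ of the theorem, and also the corollary.

Now let $d\leq2$, and suppose that \eqref{E:gap} fails. Then $\PP$ is not large,
so $\PP(n)$ is thin for $n\gg0$. By Proposition \ref{pro:omega}(2) and
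\eqref{E:J}, $J(n)=0$ for $n\gg0$. By Lemma \ref{lem:Q},
$\dim\PP(n)=O(n^{d-2})$.

Example \ref{ex:sharp} shows that the constants are optimal.
\end{proof}

\section{Single-generated symmetric operads}\label{sec:single}

Let $A$ be a connected graded locally finite algebra. By
\cite[Construction 7.1]{QXZZ}, there is an operad $\SO_A$ with
$\SO_A(n)=A_{n-1}\otimes\FF^n$. Write $(a,i)$ for $a$ tensored with the $i$th
basis vector. The group $\SG_n$ permutes the indices $i$, and for $b$ of positive
degree
\[
(a,i)\circ_s(b,j)=\begin{cases}(ab,\,i+j-1),&s=i,\\ 0,&s\neq i.\end{cases}
\]
We pass to a suboperad with one generator by letting two letters play the roles
of left and right multiplication. This encoding is familiar from the study of
codimensions, see for example \cite{MV17}.

\begin{construction}\label{con:PL}
Let $L$ be a nonempty set of words in $x_1,x_2$, closed under taking subwords.
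Let $A$ be the monomial quotient of $\FF\langle x_1,x_2\rangle$ with basis $L$.
Define $\PP_L$ to be the suboperad of $\SO_A$ generated by the binary operation
$\theta=(x_1,1)+(x_2,2)$.
\end{construction}

\begin{lemma}\label{lem:PL}
For $n\geq3$ we have $(n-1)\dim A_{n-1}\leq\dim\PP_L(n)\leq n\dim A_{n-1}$.
\end{lemma}

\begin{proof}
The upper bound is $\dim\SO_A(n)$. If $b$ has positive degree, then
$\theta\circ_s(b,j)=(x_sb,\,j+s-1)$ for $s=1,2$. By induction and the
$\SG_n$-action, $\PP_L(n)$ contains $(ux_1,i)+(ux_2,j)$ for all $i\neq j$ and all
words $u$ of length $n-2$. Taking differences, it contains $(v,i)-(v,i')$ for all
$i,i'$ and all words $v$ of length $n-1$. This gives the lower bound.
\end{proof}

The sets of words below control the distances between occurrences of one letter,
as in the classical examples of algebras of fractional GK-dimension
\cite[Chapter 2]{KL00}, \cite[Example 3.5]{QXZZ}.

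\begin{proposition}\label{pro:real}
If $f$ is nondecreasing and polynomially bounded, and $n^3\preceq f$, then
$\gamma_{\PP_L}\sim f$ for some $L$.
\end{proposition}

\begin{proof}
Choose an integer $D\geq1$ with $f(2^s)\leq2^{sD}$ for all $s\geq1$, and put
$K=2D+1$. For $s\geq1$, let $L_s$ consist of the words of length at most $K2^s$
that contain $x_2$ at least twice, and in which the number of letters between any
two successive occurrences of $x_2$ lies in $[2^s,2^{s+1})$. These sets are
pairwise disjoint, and words in $L_s$ have length greater than $2^s$. The words
$x_2x_1^{j_1}x_2\cdots x_1^{j_D}x_2$ show that $|L_s|\geq2^{sD}$.

List $L_s$ in order of nondecreasing length, and let $G_s$ consist of its first
\[
g_s:=\left\lfloor\frac{f(2^s)-f(2^{s-1})}{2^s}\right\rfloor
\]
words. Let $G_0$ be the set of words containing $x_2$ at most once, and put
$L=\bigcup_{s\geq0}G_s$. A proper subword of a word in $G_s$ either lies in $G_0$
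or is a shorter word of $L_s$, and then it lies in $G_s$. So $L$ is closed under
taking subwords.

Let $\Lambda(n)$ be the sum of the lengths of the words in $L$ of length at most
$n$. By Lemma \ref{lem:PL}, $\gamma_{\PP_L}\sim\Lambda$. The contribution of
$G_0$ is $\Lambda_0(n)=\sum_{m\leq n}m(m+1)$, which has order $n^3$. Moreover,
\[
f(2^t)-f(1)-2^{t+1}\leq\sum_{s=1}^t2^sg_s\leq f(2^t).
\]
Hence, for $t\gg0$,
\[
\Lambda(2^t)\leq\Lambda_0(2^t)+Kf(2^t),\qquad
\Lambda(K2^t)\geq\Lambda_0(K2^t)+\sum_{s=1}^t2^sg_s\geq f(2^t).
\]
Since $\Lambda$ and $f$ are nondecreasing and $n^3\preceq f$, it follows that
$\Lambda\sim f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Let $\PP$ be finitely generated. If $\dim\PP(n)$ is not $O(n)$, then
$n^3\preceq\gamma_\PP$ by Theorem \ref{thm:gap}. Otherwise let $d\in\{1,2,3\}$ be
minimal with $\dim\PP(n)=O(n^{d-2})$. If $d=1$, then $\PP(n)=0$ for $n\gg0$, so
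$\gamma_\PP\sim1$. If $d\geq2$, then $\gamma_\PP(n)=O(n^{d-1})$, and Theorem
\ref{thm:gap} applied with $d-1$ gives $\gamma_\PP\sim n^{d-1}$.

Conversely, the operad of nonunital commutative associative algebras has growth
$n$, and its quotient by the operations of arity at least $3$ has bounded growth.
For $L=\{x_1^i:i\in\NN\}$, Lemma \ref{lem:PL} gives $\gamma_{\PP_L}\sim n^2$.
Proposition \ref{pro:real} covers the remaining functions. Each of these operads
is generated by one binary operation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Equivalent functions $f$ have the same value of $\limsup_n\log_nf(n)$. So
(1)$\Rightarrow$(3) follows from Theorem \ref{thm:types}. For
(3)$\Rightarrow$(2), apply that theorem to $f(n)=n^r$ if $r$ is finite. If
$r=\infty$, take $\PP_L$ with $L$ the set of all words. The implication
(2)$\Rightarrow$(1) is trivial.
\end{proof}

\section{Comments on operads of GK-dimension one}\label{sec:one}

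The following result is \cite[Theorem 0.5]{LQXZZZ} when
$\operatorname{char}\FF\neq2$, and the authors of that paper expect it to hold in
characteristic $2$ as well. Our method gives it over every field. A \emph{right
ideal} is a collection of submodules $\II(n)\subseteq\PP(n)$ such that
$f\circ_ig\in\II$ whenever $f\in\II$ and $g\in\PP$.

\begin{proposition}
Let $\PP$ be a finitely generated operad of GK-dimension $1$. Then
$\sum_n\dim\PP(n)z^n$ is rational, and the right ideals of $\PP$ satisfy the
ascending chain condition.
\end{proposition}

\begin{proof}
By local finiteness we may ignore finitely many arities, so we use the setting of
Section \ref{sec:gap}. By the proof of Theorem \ref{thm:gap} for $d=2$, we may
enlarge $n_1$ so that $Q(n)=\PP(n)$ for $n\geq n_1$. Let $\II$ be a right ideal.
For a pair $\mu=(C,r)$ of arity $n\geq n_1$, as in the proof of Lemma
\ref{lem:Q}, let $\epsilon_\II(\mu)\in\{0,1,2\}$ be the dimension of the image of
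$\{\mu\}$ modulo $\II(n)+\sum_{\nu<\mu}\{\nu\}$. Put $\epsilon_\II(\mu)=2$ in
smaller arities. For $n\geq n_1$, the sum of $\epsilon_\II(\mu)$ over the pairs of
arity $n$ is $\dim\PP(n)/\II(n)$.

Composition with $x$ preserves $\II$ and maps $\{(C,r)\}$ onto $\{(C,r+e_x)\}$.
So the finitely many sets $\{r:\epsilon_\II(C,r)\geq j\}$, for $j=1,2$, are
down-sets. The generating series of a down-set is the Hilbert series of a
monomial quotient of a polynomial ring, and is therefore rational. Taking
$\II=0$ proves the first assertion.

As $\II$ increases, these down-sets decrease. By Dickson's lemma they stabilize
along any ascending chain of right ideals. Then the dimensions of
$\PP(n)/\II(n)$ stabilize simultaneously for all $n\geq n_1$, so the chain
stabilizes.
\end{proof}

\end{document}
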